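\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\no}{\noindent}

\begin{document}

\title{The Lens Theorem for Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stability problem for the hemisphere theorem of Hang and Wang. A compact manifold with $\ric\ge n-1$ and convex boundary is Gromov--Hausdorff close to a spherical lens, provided its boundary has $\ric\ge n-2$ and almost maximal volume. No lower bound on the volume of the manifold is needed, and every lens occurs as a limit. Under a lower volume bound, the intrinsic curvature assumption on the boundary can be replaced by a weak closeness of its metric to the round one.
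\end{abstract}

\maketitle

A theorem of Hang and Wang \cite{HW} says that a compact Riemannian $n$-manifold with $\ric\ge n-1$, whose boundary is convex and intrinsically the unit sphere $\Sph^{n-1}$, is a hemisphere. This theorem is not stable. Every \emph{lens}
\[
L^n_\alpha=\Sph^{n-2}*[0,\alpha],\qquad 0<\alpha\le\pi,
\]
is a convex subset of $\Sph^n$ whose boundary is intrinsically $\Sph^{n-1}$, and its edge can be smoothed. As $\alpha\to0$ the lenses collapse to the $(n-1)$-dimensional hemisphere $L^n_0$, which we also count as a lens. The stability problem is to decide whether anything else can occur.

With a lower bound on \emph{sectional} curvature the picture is well understood. Grove, Moreno and Petersen \cite{GMP} characterized lenses among leaf spaces with curvature $\ge1$ by the maximality of their boundary volume. Grove and Petersen \cite{GP} did so among all Alexandrov spaces; see also Deng and Kapovitch \cite{DK}. These results rest on triangle comparison. For Ricci curvature the only known route has been Hopf's boundary point lemma, used in \cite{HW}, and this lemma has no uniform version when an edge is forming. As far as we know, the problem has remained open in this setting.

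In this note we show that lenses are the only limits.

\begin{main}
For $n\ge3$ and $\varepsilon>0$ there is a $\delta=\delta(n,\varepsilon)>0$ with the following property. Let $M$ be a compact connected Riemannian $n$-manifold with $\ric M\ge n-1$ and convex boundary $\Sigma$. If
\[
\ric\Sigma\ge n-2\quad\text{and}\quad \vol\Sigma\ge\vol\Sph^{n-1}-\delta,
\]
then $d_{GH}(M,L^n_\alpha)<\varepsilon$ for some $\alpha\in[0,\pi]$.
\end{main}

By scaling, both Ricci bounds may be relaxed by $\delta$. In particular, Theorem A applies when the boundary metric is $C^2$-close to the round metric $g_0$. If $M$ is not allowed to collapse, much less is needed, and the intrinsic curvature of $\Sigma$ may be unbounded.

\begin{main}
For $n\ge 3$ and $v,\varepsilon>0$ there is a $\delta=\delta(n,v,\varepsilon)>0$ with the following property. Let $M$ be a compact connected Riemannian $n$-manifold with $\ric M\ge n-1$, $\vol M\ge v$ and convex boundary $(\Sph^{n-1},g)$. If
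\[
\sup|g-g_0|_{g_0}+\|\nabla^{g_0}g\|_{L^2(g_0)}\le\delta,
\]
then $d_{GH}(M,L^n_\alpha)<\varepsilon$ for some $\alpha\in(0,\pi]$.
\end{main}

No lens can be left out of Theorem A:

\smallskip
$\bullet$ Construction: Approximate $L^n_\alpha\subset\Sph^n$, $\alpha>0$, from within by smooth convex bodies contained in an open hemisphere. These have constant curvature $1$. Their boundaries have sectional curvature $\ge1$ by the Gauss equation, and the boundary volumes tend to $\vol\Sph^{n-1}$. A diagonal sequence with $\alpha\to0$ converges to $L^n_0$.

\smallskip
The proof has two parts. In the noncollapsed case we extend functions from the boundary as in \cite{HW}, and replace Hopf's lemma by a weighted form of Reilly's formula \cite{Re}. It forces the normal derivatives of the extensions to have almost constant absolute value, and this produces $n-1$ Neumann eigenvalues close to $n$. In the collapsed case we glue a cap onto $M$ and compare volumes, a device taken from \cite{GMP}. The limit of the glued spaces is a hemisphere whose equator is identified by an involution; an analysis of this kind for Alexandrov spaces appears in \cite{DK}. An excess estimate in the spirit of Frankel's theorem then shows that the involution is a reflection.

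\smallskip
We refer to \cite{Pet} for the Riemannian comparison geometry that will be used without comment.

\section{Preliminaries}

Throughout, $n\ge3$ and $M$ is a compact connected $n$-manifold with $\ric M\ge n-1$ and nonempty boundary $\Sigma$. The outward unit normal is $\nu$, and convexity means that $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$ is nonnegative. Its trace is $H$. Nonzero eigenvalues of the Laplacian are written $\lambda_1\le\lambda_2\le\cdots$, and on $M$ they refer to the Neumann condition. We recall some standard facts.

\smallskip
$\bullet$ $\Sigma$ is connected, $M$ has diameter at most $\pi$, and $\vol M\le\frac\pi2\vol\Sigma$ by the Heintze--Karcher inequality.

$\bullet$ Shortest paths in $M$ are geodesics, and one that ends at an interior point meets $\Sigma$ at most at its initial point \cite{Bi}.

$\bullet$ The first Dirichlet eigenvalue of $M$ is greater than $n$, unless $M$ is the hemisphere \cite{Re}.

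$\bullet$ $M$ is a noncollapsed $\RCD(n-1,n)$ space \cite{Ha}. In particular $\lambda_1(M)\ge n$, and if $\vol M\ge v$, then $\|\psi\|_{L^{2n/(n-2)}}\le C(n,v)\|\psi\|_{W^{1,2}}$.

\smallskip
\no Here \emph{noncollapsed} means that the reference measure is $\Hm^n$. The \emph{boundary} of such a space is the closure of the set of points having a half-space as a tangent cone. We need the following results about noncollapsed $\RCD(n-1,n)$ spaces.

\smallskip
$\bullet$ A sequence of them with volume bounded below subconverges to a space of the same kind, and the measures $\Hm^n$ converge \cite{DG2}. The eigenvalues converge \cite{GMS}. The measures $\Hm^{n-1}$ on the boundaries converge, and a limit of spaces without boundary has no boundary \cite{BNS}.

$\bullet$ An eigenfunction with eigenvalue $n$ is a multiple of $\cos d(p,\cdot)$, where $p$ is a point at distance $\pi$ from some other point \cite{Ke2}.

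$\bullet$ The volume of $B(x,r)$ is at most that of an $r$-ball in $\Sph^n$. If equality holds for some $r\le 1$, then a smaller ball about $x$ is isometric to a ball in $\Sph^n$ \cite{DG1,DG2}.

$\bullet$ If there is no boundary, then outside a set of Hausdorff dimension at most $n-2$ every point has a neighborhood homeomorphic to $\R^n$ \cite{KM}.

$\bullet$ If $Z$ is closed and $\Hm^{n-1}(Z)=0$, then almost every pair of points is joined by a shortest path that avoids $Z$ \cite{CC,KM}.

\medskip
We also need a trace inequality that does not depend on an upper bound for $\II$.

\begin{lem}\label{trace}
If $\vol M\ge v$, then every Lipschitz function $\psi$ satisfies
\[
\int_\Sigma|\psi|\le C(n,v)\int_M\big(|\psi|+|\nabla\psi|\big).
\]
In particular $\vol\Sigma\le C(n,v)$, and $\|\psi\|_{L^q(\Sigma)}\le C(n,v)\|\psi\|_{W^{1,2}(M)}$ for $q=\frac{2(n-1)}{n-2}$.
\end{lem}

\begin{proof}
For $y\in\Sigma$ and $0<s<1$, let $\Theta_y$ be the set of unit vectors $\theta$ at $y$ such that $\langle\theta,-\nu\rangle\ge s$ and the geodesic $\gamma_\theta$ stays in the interior of $M$ on $(0,s]$. An interior point at distance more than $s$ from $y$ is reached by a minimal geodesic whose direction either lies in $\Theta_y$ or has $0\le\langle\theta,-\nu\rangle<s$. Volume comparison in polar coordinates about $y$ therefore gives $v\le C(n)s+\pi|\Theta_y|$. Fix $s=s(n,v)$ so that $|\Theta_y|\ge v/2\pi$ for all $y$.

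For $\theta\in\Theta_y$ we have
\[
|\psi(y)|\le\int_0^s\big(s^{-1}|\psi|+|\nabla\psi|\big)(\gamma_\theta(t))\,dt.
\]
Multiply by $\langle\theta,-\nu\rangle$ and integrate over $\theta$ and $y$. The map $(y,\theta,t)\mapsto\dot\gamma_\theta(t)$ is injective, and by Santal\'o's formula it carries $\langle\theta,-\nu\rangle\,d\theta\,dy\,dt$ to the Liouville measure. This proves the first inequality. For the last one, apply it to $|\psi|^q$ and use the Sobolev inequality, noting that $2(q-1)=2n/(n-2)$.
\end{proof}

Both theorems use the almost roundness of the boundary through the same class of functions. For a function $f$ on $\Sigma$ put $E_f=|\nabla f|^2+f^2$, so that
\[
\nabla E_f=2(\nabla^2f+fg)(\nabla f).
\]
A linear space $W\subset C^\infty(\Sigma)$ with a Euclidean norm $\|\cdot\|$ will be called \emph{$\delta$-spherical} if every $f\in W$ with $\|f\|=1$ satisfies
\[
E_f\le\Lambda,\qquad
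\frac1{\vol\Sigma}\int_\Sigma\Big((E_f-1)^2+|\nabla^2f+fg|^2\Big)\le\delta^2 .
\]
Here $\Lambda=\Lambda(n)$ is a fixed constant, large enough for the next lemma. Below, $\delta$ is always small.

\begin{lem}\label{spherical}
\emph{(a)} If $\ric\Sigma\ge n-2$ and $\lambda_k(\Sigma)\le n-1+\delta$ for some $k\le n$, then $\Sigma$ carries a $k$-dimensional $C(n)\sqrt\delta$-spherical space.

\emph{(b)} If $\Sigma$ is as in Theorem B, then it carries an $n$-dimensional $C(n)\delta$-spherical space.
\end{lem}

\begin{proof}
(a) Let $W$ be spanned by $L^2$-orthonormal eigenfunctions $f_1,\dots,f_k$ for $\lambda_1,\dots,\lambda_k$, and let $\|f\|^2$ be the mean of $E_f$. The standard supremum and gradient estimates for eigenfunctions give $E_f\le C(n)\|f\|^2$. For $f=\sum c_jf_j$, Bochner's formula yields
\[
\int_\Sigma|\nabla^2f+fg|^2\le\sum_j c_j^2(\lambda_j-n+1)(\lambda_j-1)\le C(n)\,\delta\int_\Sigma f^2 .
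\]
This also bounds $\nabla E_f$ in $L^2$, and the Poincar\'e inequality on $\Sigma$ completes the proof.

(b) Take the linear functions on $\Sph^{n-1}\subset\R^n$. Those of norm one satisfy $|E_f-1|\le C|g-g_0|$ and $|\nabla^2f+fg|\le C(|g-g_0|+|\nabla^{g_0}g|)$.
\end{proof}

\section{Rigidity of normal derivatives}

Our goal in this section is the following transfer of eigenvalues from the boundary to the interior.

\begin{thm}\label{spectral}
Given $n$, $v$ and $\varepsilon>0$, there is a $\delta>0$ such that the following holds. If $\vol M\ge v$ and $\Sigma$ carries a $\delta$-spherical space $W$ of dimension $k$, where $2\le k\le n$, then $\lambda_{k-1}(M)\le n+\varepsilon$.
\end{thm}

The hemisphere has $\lambda_n=n$, so we may assume that $M$ is not the hemisphere. Then each $f\in W$ has a unique extension $u$ with
\[
\Delta u+nu=0,\qquad u|_\Sigma=f.
\]
These extensions form a $k$-dimensional space $V$, which we give the Euclidean norm $\|u\|_V^2=\int_Mu^2+\|f\|^2$.

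In this section $C$ denotes constants depending only on $n$ and $v$, and a subscript indicates further dependence. We write $o(1)$ for quantities that tend to zero with $\delta$, uniformly in $M$, $W$ and $u$, when all auxiliary parameters are fixed. Note that $C^{-1}\le\vol\Sigma\le C$.

Fix $u\in V$ with $\|u\|_V=1$, and set
\begin{gather*}
a=\|f\|\le1,\qquad E=E_f,\qquad \chi=\partial_\nu u,\\
P=|\nabla u|^2+u^2,\qquad B=\nabla^2u+ug.
\end{gather*}
Thus $B$ is trace free, $\nabla P=2B(\nabla u)$, and $P=E+\chi^2$ on $\Sigma$. The function $P$ is the one used in \cite{HW}.

\begin{lem}\label{reilly}
Let $\Phi\ge0$ be smooth and nondecreasing, with $\Phi$ and $\Phi'$ bounded. On $\Sigma$ put $G=\int_0^\chi\Phi(E+\tau^2)\,d\tau$. Then
\begin{multline*}
\int_M\Big(\Phi(P)|B|^2+\tfrac12\Phi'(P)|\nabla P|^2\Big)\\
\le(n-1)\int_\Sigma fG+C\delta\,(\sup\Phi+\sup\Phi')\,\|\chi\|_{L^2(\Sigma)} .
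\end{multline*}
Moreover, $w=\sqrt P$ satisfies $\|w\|_{W^{1,2}(M)}+\|w\|_{L^q(\Sigma)}\le C$.
\end{lem}

\begin{proof}
Bochner's formula and $\ric M\ge n-1$ give $\frac12\Delta P\ge|B|^2$. Put $\rho=\Delta_\Sigma f+(n-1)f$. Along $\Sigma$ we have
\[
B(\nabla f,\nu)=\langle\nabla f,\nabla\chi\rangle-\II(\nabla f,\nabla f),\qquad B(\nu,\nu)=-\rho-H\chi,
\]
the latter because $B$ is trace free. By convexity,
\[
\tfrac12\partial_\nu P=B(\nabla f+\chi\nu,\nu)\le\langle\nabla f,\nabla\chi\rangle-\chi\rho .
\]
Applying the divergence theorem to $\frac12\Phi(P)\nabla P$, we see that the left-hand side in the lemma is at most $\int_\Sigma\Phi(P)(\langle\nabla f,\nabla\chi\rangle-\chi\rho)$.

Now $\nabla G=\Phi(P)\nabla\chi+G_1\nabla E$, where $G_1=\int_0^\chi\Phi'(E+\tau^2)\,d\tau$. Integration by parts on $\Sigma$ gives
\[
\int_\Sigma\Phi(P)\langle\nabla f,\nabla\chi\rangle=(n-1)\int_\Sigma fG-\int_\Sigma\rho\, G-\int_\Sigma G_1\langle\nabla f,\nabla E\rangle .
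\]
Here $|G|\le|\chi|\sup\Phi$ and $|G_1|\le|\chi|\sup\Phi'$, while $\rho$ and $\langle\nabla f,\nabla E\rangle$ have $L^2$-norm at most $C\delta$. This proves the inequality.

Let $x=\|\chi\|_{L^2(\Sigma)}$. Taking $\Phi\equiv1$ gives $\int_M|B|^2\le Cx$. Also
\begin{equation}\label{green}
\int_M|\nabla u|^2=n\int_Mu^2+\int_\Sigma f\chi ,
\end{equation}
so $\int_MP\le C(1+x)$. By Lemma \ref{trace},
\[
x^2\le\int_\Sigma P\le C\int_M\big(P+2|B||\nabla u|\big)\le C(1+x).
\]
Hence $x\le C$. Since $|\nabla w|\le|B|$ almost everywhere, $w$ is bounded in $W^{1,2}(M)$, and therefore also in $L^q(\Sigma)$.
\end{proof}

The point of Lemma \ref{reilly} is that its left-hand side contains the derivative of $\Phi$, while the main term on the right contains only a primitive. The next lemma exploits this, by means of a truncation followed by a logarithmic test function as in Moser's proof of the Harnack inequality.

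\begin{lem}\label{constant}
The function $\chi^2$ differs from its mean value by $o(1)$ in $L^1(\Sigma)$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$. Let $\varphi$ be a bounded, nondecreasing, Lipschitz and piecewise smooth function that vanishes on $[0,a+\eta]$, and put $\tilde\varphi(s)=\int_0^s\varphi$. We first show that
\begin{equation}\label{key}
\int_M\varphi'(w)|\nabla w|^2\le C_\eta\int_\Sigma\tilde\varphi(w)+C_\eta\,\delta\,(\sup\varphi+\Lip\varphi).
\end{equation}
By approximation we may assume that $\varphi$ is smooth. Apply Lemma \ref{reilly} with $\Phi(P)=\varphi(\sqrt P)$. Then
\[
\tfrac12\Phi'(P)|\nabla P|^2=w\,\varphi'(w)|\nabla w|^2\ge\eta\,\varphi'(w)|\nabla w|^2 .
\]
At points of $\Sigma$ where $\sqrt E\le a+\eta/2$, substitute $s=\sqrt{E+\tau^2}$ in the definition of $G$. For $s\ge a+\eta$ we have
\[
\Big(\frac{d\tau}{ds}\Big)^2=\frac{s^2}{s^2-E}\le\frac{s}{s-a-\eta/2}\le\frac4\eta ,
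\]
so $|G|\le2\eta^{-1/2}\tilde\varphi(w)$ at these points. The remaining points have $E-a^2\ge\eta^2/4$. They form a set of measure at most $C\delta^2\eta^{-4}$, and on it we use $|G|\le|\chi|\sup\varphi$ and the Cauchy--Schwarz inequality. This proves \eqref{key}.

\smallskip
Next we claim that there is an $m=m(n,v,\eta)>0$ such that
\begin{equation}\label{top}
t\ge a+\eta,\quad \vol\{w>t\}\le m\quad\Longrightarrow\quad\int_\Sigma(w-t)_+^2=o(1),
\end{equation}
uniformly in $t$. For $K\ge1$ let $\varphi(s)=\min\{(s-t)_+,K\}$ and $\psi=\varphi(w)$. Both $\tilde\varphi(w)$ and $(w-t)_+^2$ are at most $\psi^2+w^2\mathbf 1_{\{w>K\}}$, and $\int_\Sigma w^2\mathbf 1_{\{w>K\}}\le CK^{2-q}$. So \eqref{key} gives
\[
\int_M|\nabla\psi|^2\le C_\eta\int_\Sigma\psi^2+C_\eta(K^{2-q}+K\delta).
\]
As $\psi$ vanishes outside a set of volume at most $m$, the H\"older and Sobolev inequalities give $\int_M\psi^2\le Cm^{2/n}\int_M|\nabla\psi|^2$ when $m$ is small. Lemma \ref{trace}, applied to $\psi^2$, then gives $\int_\Sigma\psi^2\le Cm^{1/n}\int_M|\nabla\psi|^2$. Fix $m$ so small that the boundary term above can be absorbed. We obtain $\int_\Sigma(w-t)_+^2\le C_\eta(K^{2-q}+K\delta)$. Since $q>2$, the choice $K=\delta^{-1/2}$ proves \eqref{top}.

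\smallskip
Now let $t$ be the least number $\ge a+\eta$ with $\vol\{w>t\}\le m$. By Chebyshev's inequality $t\le C_\eta$. We claim that
\begin{equation}\label{close}
\|w-t\|_{L^2(\Sigma)}\le C\eta+o(1).
\end{equation}
In view of \eqref{top}, only $(t-w)_+$ has to be estimated. If $t\le a+2\eta$, this is immediate, because $w\ge\sqrt E$ on $\Sigma$ and $\|\sqrt E-a\|_{L^2}=o(1)$.

Suppose that $t>a+2\eta$. Then $\vol\{w\ge t\}\ge m$ by the minimality of $t$. For $0<\theta<\eta$, let $\bar s$ denote the point of $[t-\eta,t]$ nearest to $s$, and put
\[
\varphi(s)=\frac1{t+\theta-\bar s}-\frac1{\eta+\theta},\qquad
\zeta=\log\frac{t+\theta-\bar w}{\theta},\qquad \ell=\log\frac{\eta+\theta}\theta .
\]
Then $\varphi'(w)|\nabla w|^2=|\nabla\zeta|^2$ and $\tilde\varphi(w)\le\ell+\theta^{-1}(w-t)_+$. Thus \eqref{key} and \eqref{top} give
\[
\int_M|\nabla\zeta|^2\le C_\eta\ell+o(1).
\]
The function $\zeta$ vanishes on $\{w\ge t\}$, a set of volume at least $m$. By the Poincar\'e inequality and Lemma \ref{trace}, it follows that $\int_\Sigma\zeta^2\le C_\eta\ell+o(1)$. But $\zeta=\ell$ on $\{w\le t-\eta\}$, so
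\[
\vol\big(\Sigma\cap\{w\le t-\eta\}\big)\le C_\eta/\ell+o(1).
\]
Since $\ell\to\infty$ as $\theta\to0$, the left-hand side is $o(1)$, and \eqref{close} follows.

\smallskip
Finally, $\|w\|_{L^2(\Sigma)}\le C$, so \eqref{close} implies $\|w^2-t^2\|_{L^1(\Sigma)}\le C\eta+o(1)$, with $C$ independent of $\eta$. As $\chi^2=w^2-E$ and $\|E-a^2\|_{L^1}\le C\delta$, the function $\chi^2$ is within $C\eta+o(1)$ of a constant in $L^1$. Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

We can now complete the proof of the main result of this section.

\begin{proof}[Proof of Theorem \ref{spectral}]
Choose an orthonormal basis $u_1,\dots,u_k$ of $V$ whose normal derivatives $\chi_1,\dots,\chi_k$ are orthogonal in $L^2(\Sigma)$. Order it so that the mean values $\gamma_j$ of $\chi_j^2$ are nonincreasing. The normal derivatives $\chi_\pm$ of the unit vectors $(u_1\pm u_2)/\sqrt2$ have the same $L^2$-norm, and $\chi_+^2-\chi_-^2=2\chi_1\chi_2$. Hence $\int_\Sigma|\chi_1\chi_2|=o(1)$ by Lemma \ref{constant}. On the other hand,
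\[
|\chi_1\chi_2|\ge\min\{\chi_1^2,\chi_2^2\}\ge\gamma_2-|\chi_1^2-\gamma_1|-|\chi_2^2-\gamma_2| .
\]
Using Lemma \ref{constant} again, we conclude that $\gamma_2=o(1)$.

Thus every unit vector $u$ in the span $V'$ of $u_2,\dots,u_k$ has $\|\chi\|_{L^2(\Sigma)}=o(1)$. By \eqref{green} and the equation for $u$,
\[
\int_M|\nabla u|^2=n\int_Mu^2+o(1),\qquad \int_Mu=-\frac1n\int_\Sigma\chi=o(1).
\]
Moreover $\int_\Sigma|\nabla f|^2\le(n-1)\int_\Sigma f^2+C\delta$, so Lemma \ref{trace} gives
\[
\|f\|^2\le C\int_\Sigma f^2+C\delta\le C\int_Mu^2+o(1).
\]
Since $\|u\|_V=1$, it follows that $\int_Mu^2\ge C^{-1}$ for small $\delta$. After subtracting mean values, $V'$ therefore becomes a $(k-1)$-dimensional space of functions with mean zero and Rayleigh quotient $n+o(1)$. The min-max principle completes the proof.
\end{proof}

\section{Noncollapsed lens characterization}

The eigenvalues produced in the previous section determine the shape of the limit.

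\begin{thm}\label{noncollapsed}
Suppose that $\vol M_i\ge v>0$ and that the boundary of $M_i$ carries an $n$-dimensional $\delta_i$-spherical space, where $\delta_i\to0$. Then a subsequence of $M_i$ converges to $L^n_\alpha$ for some $\alpha\in(0,\pi]$.
\end{thm}

\begin{proof}
A subsequence converges to a noncollapsed $\RCD(n-1,n)$ space $X$. By Theorem \ref{spectral} and the convergence of eigenvalues, $n$ is an eigenvalue of $X$ of multiplicity at least $n-1$. So there are $n-1$ linearly independent functions $\cos d(p_j,\cdot)$, where each $p_j$ is at distance $\pi$ from some point.

The Euclidean cone $C(X)$ is an $\RCD(0,n+1)$ space \cite{Ke1}, and the functions $r\cos d(p_j,\cdot)$ are Busemann functions of lines through its vertex. If $C(X)=\R^l\times X'$ with $l<n-1$, then one of these functions is not a linear function on $\R^l$, so the corresponding line projects to a line in $X'$. Repeated use of the splitting theorem \cite{Gi} therefore gives $C(X)=\R^{n-1}\times X'$. Here $X'$ is a metric cone and a noncollapsed $\RCD(0,2)$ space, hence an Alexandrov surface \cite{LS}. It is thus the cone over a circle or over an interval $[0,\alpha]$ with $0<\alpha\le\pi$, and $X$ is the join of $\Sph^{n-2}$ with this circle or interval.

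The join with a circle has no boundary. However, the boundary volumes converge, and $\vol\partial M_i\ge2v/\pi$. Hence $X=L^n_\alpha$.
\end{proof}

Theorem B follows by contradiction from Theorem \ref{noncollapsed} and Lemma \ref{spherical}(b).

\section{Collapse to the hemisphere}

To prove Theorem A it remains to treat manifolds of small volume. In this section $S=\Sph^{n-1}$ is the boundary of the closed hemisphere $D\subset\Sph^n$.

\begin{thm}\label{collapsed}
Suppose that the boundaries $\Sigma_i$ of $M_i$ satisfy $\ric\Sigma_i\ge n-2$ and $\vol\Sigma_i\to\vol S$, and that $\vol M_i\to0$. Then a subsequence of $M_i$ converges to $L^n_0$.
\end{thm}

By Colding's theorem \cite{Co}, $\Sigma_i$ converges to $S$. Let $g_i$ be the metric of $\Sigma_i$, and let $C_i$ be the cap
\[
\big(\Sigma_i\times[0,\pi/2],\ dt^2+\cos^2t\;g_i\big),
\]
with $\{t=\pi/2\}$ identified to a vertex. Away from its vertex $C_i$ has $\ric\ge n-1$, and its boundary $\Sigma_i$ is totally geodesic. Form the glued space
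\[
Y_i=M_i\cup_{\Sigma_i}C_i ,
\]
and extend $t$ by zero to $M_i$.

The sum of the second fundamental forms along $\Sigma_i$ is nonnegative. By Perelman's gluing lemma \cite{Pe}, in the form given in \cite{Sc} (see also \cite{Ke3}), the metric of $Y_i$ is therefore a uniform limit of metrics with the following properties: they are smooth off the vertex, they agree with it outside shrinking neighborhoods of $\Sigma_i$, and their lower Ricci bounds tend to $n-1$. A Ricci bound on the regular part of a compact $n$-manifold with an isolated conical singularity, $n\ge3$, implies the corresponding $\RCD$ condition \cite{BKMR}. Passing to the limit, we find that

\smallskip
$\bullet$ $Y_i$ is a noncollapsed $\RCD(n-1,n)$ space without boundary.

\smallskip
\no A path in $C_i$ between two points of $\Sigma_i$ is at least as long as their distance in $\Sigma_i$, so

\smallskip
$\bullet$ $M_i$ is isometrically embedded in $Y_i$.

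\smallskip
Since $\vol Y_i\to\vol D$, a subsequence converges to a noncollapsed $\RCD(n-1,n)$ space $Y$ without boundary and of volume $\vol D$. The caps converge to $D$, and we may assume that their inclusions converge to a $1$-Lipschitz map $F:D\to Y$. This map preserves the distance to the vertex, and on the open hemisphere it is injective and locally isometric. The complement of $F(D)$ is thus an open set of measure zero, so $F$ is onto. Since $M_i$ is the set of points at distance at least $\pi/2$ from the vertex, $M_i$ converges to $F(S)$.

\begin{lem}\label{involution}
There is an isometric involution $\sigma\ne\mathrm{id}$ of $S$ such that $F$ induces an isometry from $D/(y\sim\sigma y)$ onto $Y$. In particular, $M_i$ converges to $S/\sigma$.
\end{lem}

\begin{proof}
Let $x\in F(S)$. For small $r$, each preimage of $x$ contributes half the volume of an $r$-ball in $\Sph^n$ to $B(x,r)$, and different preimages contribute disjoint sets. So $x$ has at most two preimages. Let $\sigma$ interchange the two preimages when there are two, and fix the remaining points of $S$. Call the set of these remaining points $Z$.

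If $y\notin Z$, then small balls about $x=F(y)$ have maximal volume, and hence are isometric to balls in $\Sph^n$. On small half-balls about $y$ and $\sigma y$, the map $F$ is locally isometric in the interior, so it is the restriction of an isometry of $\Sph^n$ on each of them. The two images are half-balls centered at $x$ with disjoint interiors, so they are complementary. It follows that $S-Z$ is open, that $\sigma$ is a local isometry there, and that the induced map $D/\sigma\to Y$ is a local isometry off $Z$.

If $y_j\to z\in Z$, then every limit point of $\sigma y_j$ has the same image as $z$, and so equals $z$. Thus $\sigma$ is continuous. A segment in $S$ that misses $Z$ is mapped to a curve of the same length. If the segment meets $Z$, split it at its first and last points in $Z$; these are fixed by $\sigma$, and the outer pieces keep their lengths. In either case $\sigma$ does not increase the distance between the endpoints. Being an involution, $\sigma$ is an isometry.

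If $\sigma$ were the identity, $F$ would be a homeomorphism. Then $F(S)$ would have topological dimension $n-1$, hence Hausdorff dimension at least $n-1$, and none of its points would have a neighborhood homeomorphic to $\R^n$. This is impossible, since $Y$ has no boundary.

So $Z$ is empty or a great sphere of dimension at most $n-2$, and $\Hm^{n-1}(F(Z))=0$. Almost every pair of points in $Y$ is then joined by a shortest path that avoids $F(Z)$, and such a path lifts to a path of the same length in $D/\sigma$. Hence the $1$-Lipschitz bijection $D/\sigma\to Y$ is an isometry.
\end{proof}

So far, nothing distinguishes reflections from other involutions, such as the antipodal map. The distinction is made by the thickness of $M_i$, which gives rise to a positive superharmonic function.

\begin{proof}[Proof of Theorem \ref{collapsed}]
By Lemma \ref{involution}, it suffices to show that the fixed point set $Z$ of $\sigma$ has codimension one in $S$. Suppose not. Then $Z$ has zero capacity in $S$, so there are an $\eta>0$ and a smooth function $h$ vanishing on $[0,2\eta]$ such that
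\begin{equation}\label{capacity}
2\int_Sh'(d(\cdot,Z))^2<\int_Sh(d(\cdot,Z))^2 .
\end{equation}
If $Z$ is empty, we read all distances to $Z$ and to its approximations as $1$, and take $h=1$ near $1$.

Let $r>0$ be much smaller than $\eta$. Choose sets $Z_i\subset Y_i$ converging to $F(Z)$, and put
\[
\psi=h(d(\cdot,Z_i)),\qquad \xi=(1-2t/r)_+ .
\]
As $i\to\infty$, the integrals over $Y_i$ of $\xi^2\psi^2$ and of $\xi^2h'(d(\cdot,Z_i))^2$ converge to the corresponding integrals over $Y=D/\sigma$. If we divide these limits by $r$ and let $r\to0$, we obtain the same positive multiple of the two integrals in \eqref{capacity}. Hence we can fix $r$ so that
\begin{equation}\label{gap}
\liminf_{i\to\infty}\int_{Y_i}\xi^2\big(\psi^2-2|\nabla\psi|^2\big)>0 .
\end{equation}

\smallskip
Choose subsets of $\Sigma_i$ converging to $\{y\in S: d(y,Z)\ge\eta\}$, and let $O_i$ be their open $r$-neighborhoods in $Y_i$. For large $i$, the set $O_i$ contains the support of $\xi\psi$, as well as every vertical segment $\{y\}\times[0,r/2]$ that meets this support. By Lemma \ref{involution}, for $x\in O_i$ the set $\Sigma_i\cap B(x,10r)$ is the union of two sheets $A_1$ and $A_2$. Each of them meets $B(x,2r)$, and their distance from one another within $\Sigma_i$ is at least $\eta/2$. On $B(x,r)$ define signed distances
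\[
s_j=\begin{cases}-t&\text{at points of $C_i$ lying above $A_j$,}\\ d(\cdot,A_j)&\text{elsewhere.}\end{cases}
\]
Up to their order, these functions do not depend on $x$. So the \emph{excess}
\[
e=s_1+s_2
\]
is a well defined, locally Lipschitz function on $O_i$. It has the following properties.

\smallskip
$\bullet$ $e>0$, and $\sup e\to0$ as $i\to\infty$.

\no Positivity on $M_i$ holds because the sheets are disjoint. From a point above $A_1$, a shortest path to $A_2$ must first descend to $A_1$ and then cross $M_i$, so $s_2>t$ there. In the limit, $s_1$ and $s_2$ become the two opposite signed distances to the equator of a round ball, which proves the second assertion.

\smallskip
$\bullet$ $|\nabla e|^2=-2\partial_te$ almost everywhere on $C_i\cap O_i$.

\no Above $A_1$ we have $\nabla e=\nabla s_2-\nabla t$, and both gradients on the right have length one.

\smallskip
$\bullet$ $\Delta e\le-e$ in the weak sense, for large $i$.

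\no Indeed, $s_j+3r$ is the distance to the part of the smooth hypersurface $\{t=3r\}$ above $A_j$, and along this hypersurface $\Delta(-t)=(n-1)\tan t$. Mean curvature comparison gives $\Delta s_j\le-(n-1)\tan s_j$. To justify this across $\Sigma_i$, apply the comparison to the smooth approximating metrics and pass to the limit in the weak inequality. This is legitimate because the metrics converge uniformly and the distance functions converge uniformly with bounded gradients. Adding the two inequalities, we get
\[
\Delta e\le-(n-1)\frac{\sin e}{\cos s_1\cos s_2}\le-e .
\]

Now test the last inequality with $\xi^2\psi^2/e$. Writing $\xi'$ for $d\xi/dt$ on $C_i$ and for zero on $M_i$, we obtain
\[
\int\xi^2\psi^2\le\int\Big(-\xi^2\psi^2\frac{|\nabla e|^2}{e^2}+2\xi^2\psi\frac{|\nabla\psi||\nabla e|}{e}+\psi^2\xi|\xi'|\frac{|\nabla e|^2}{e}\Big),
\]
where the last term uses $2|\partial_te|=|\nabla e|^2$. Half of the negative term is spent on each of the other two, and this gives
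\[
\int\xi^2\big(\psi^2-2|\nabla\psi|^2\big)\le\frac12\int_{C_i}\psi^2(\xi')^2|\nabla e|^2 .
\]
Along almost every vertical segment that contributes to the right-hand side,
\[
\int_0^{r/2}|\nabla e|^2\,dt=-2\int_0^{r/2}\partial_te\,dt\le2\sup e .
\]
Since $r$ is fixed and $\vol\Sigma_i$ is bounded, the right-hand side tends to zero as $i\to\infty$. This contradicts \eqref{gap}. Thus $\sigma$ is a reflection, and $S/\sigma=L^n_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If the theorem fails, there are manifolds $M_i$ with $\ric\Sigma_i\ge n-2$ and $\vol\Sigma_i\to\vol\Sph^{n-1}$ that stay at distance at least $\varepsilon$ from every lens. If $\vol M_i\to0$ along a subsequence, this contradicts Theorem \ref{collapsed}. Otherwise the volumes are bounded below. The boundaries converge to $\Sph^{n-1}$ by \cite{Co}, so $\lambda_n(\Sigma_i)\to n-1$. Lemma \ref{spherical}(a) and Theorem \ref{noncollapsed} then give a contradiction.
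\end{proof}

\begin{rem}
The angle in Theorems A and B can be read off from the volume, since $\vol L^n_\alpha=\frac{\alpha}{2\pi}\vol\Sph^n$. The loss of one eigenvalue in Theorem \ref{spectral} cannot be avoided, because $\lambda_n(L^n_\alpha)>n$ for $0<\alpha<\pi$.
\end{rem}

\begin{rem}
The assumption $\ric\Sigma\ge n-2$ is automatic when $M$ has sectional curvature at least $1$. We do not know whether it can be dropped from Theorem A. Without it, even the bound $\vol\Sigma\le\vol\Sph^{n-1}$ is a conjecture of Wang \cite{Wa}, which we do not address. Nor do we treat general $\RCD$ spaces with round boundary: our arguments apply to limits of smooth manifolds.
\end{rem}

\end{document}
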